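# Kelvin-invariant positive solutions of a critical repulsive system without smallness of the coupling

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $0<\mu_1\le\mu_2$, and $\beta\in C(\mathbb R^4)$ satisfies $\beta\ge0$ and $\beta(-x/|x|^2)=\beta(x)$. We study
$$
-\Delta u_1=\mu_1u_1^3-\beta(x)u_1u_2^2,\qquad -\Delta u_2=\mu_2u_2^3-\beta(x)u_1^2u_2,\qquad u_i\in\mathcal D^{1,2}(\mathbb R^4).\tag{$P_\beta$}
$$
A *positive solution* will always mean one whose components are both positive and Kelvin-invariant: $u_i(x)=|x|^{-2}u_i(-x/|x|^2)$. We normalize its energy as
$$\mathcal E=S^{-2}\int_{\mathbb R^4}(|\nabla u_1|^2+|\nabla u_2|^2),$$
where $S$ is the Sobolev constant. Put
$$a_i=1/\mu_i,\quad \nu=\mu_1/\mu_2,\qquad A=a_1+2a_2\ \le\ B=2a_1+a_2\ <\ C=2a_1+2a_2 .$$
Let $m(\beta)$ be the infimum of $\mathcal E$ on the Kelvin-invariant Nehari set with both components nonzero. In the notation of [SS], $m=4c_K/S^2$. By stereographic projection, we also view $\beta$ as an even continuous function on $\mathbb S^4$.

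### Previous results

Sato and Suzuki [SS, Theorem 1.1] proved that $m(\beta)<A$, and that $m(\beta)$ is attained by a positive solution, if the spherical mean of $\beta$ is small:
$$\bar\beta:=\frac6{\pi^2}\int_{\mathbb R^4}\frac{\beta\,dx}{(1+|x|^2)^4}<\frac{\mu_1}{1+\sqrt{2+2\nu}}.\tag{1}$$
Their second criterion gives the same conclusion if $\int\beta|x|^{-4}<\pi^2\mu_1$. (It is stated there with $\mu_2$. The test pair used has limiting energy $B$ rather than $A$, and exchanging its components gives $\mu_1$.)

For constant $\beta$, Clapp and Pistoia [CP] found solutions using a symmetry group without finite orbits; see also [CS]. Such a group is not available for general $\beta$. Concentrating solutions for small constant coupling were constructed in [CMP], and in higher dimensions in [CDMP]. The existence theorem of [CPT] on closed manifolds concerns dimension $3$ and dimensions at least $9$. To our knowledge, [SS] is the only previous result for $(P_\beta)$ without further symmetry.

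### New results

**Theorem 1.**

**(a)** If $\beta>0$ on $\mathbb R^4$, then for all $\mu_1,\mu_2$ the system $(P_\beta)$ has a positive solution with $B<\mathcal E<C$.

**(b)** For every $\beta\ge0$, the system has a positive solution with $\mathcal E<C$, provided
$$\mu_2/\mu_1\notin\Sigma:=(2,3)\cup(4,5)\cup(6,7)\cup(8,9)\cup(10,11).$$
If $\mu_1=\mu_2$ and $\beta\not\equiv0$, there is one with $B<\mathcal E<C$.

**(c)** For arbitrary $\beta\ge0$ and $\mu_1,\mu_2$, let $\lambda_*=\sup\{\lambda\ge0:m(\lambda\beta)<A\}\in(0,\infty]$. Then $(P_{\lambda\beta})$ has a positive solution whenever $0\le\lambda<\lambda_*$ or $\lambda>\lambda_*\mu_2/\mu_1$.

Parts (a) and (b) impose no condition on the size of $\beta$.

We also weaken (1) as a criterion for attainment, and show that attainment can fail.

**Theorem 2.**

**(i)** If the first eigenvalue $\Lambda$ of $-\frac12\Delta_{\mathbb S^4}+\beta/\mu_1$ satisfies $\Lambda\le(1+\sqrt{2+2\nu})^{-1}$, then $m(\beta)$ is attained by a positive solution.

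**(ii)** There is an absolute constant $K_0$ such that $m(\beta)$ is not attained when $\mu_2\ge K_0\mu_1$ and $\beta\ge K_0\mu_1$.

We have $\Lambda\le\bar\beta/\mu_1$, strictly unless $\beta$ is constant, so (i) contains [SS, Theorem 1.1]. It also covers every $\beta$, however large, supported in two sufficiently small antipodal caps, because points have zero capacity. By (ii), minimizing $m(\beta)$ cannot prove Theorem 1.

We always have $m(\beta)\le A$. Hence under (1) there are **at least two** positive solutions if $\beta>0$, or if $\mu_1=\mu_2$ and $\beta\not\equiv0$.

We leave existence open in one situation: $\beta$ has a zero, $\mu_2/\mu_1\in\Sigma$, and $\nu\le\lambda_*\le1$.

### Method

Pairs whose first component concentrates have energy near $B$. Pairs whose second component concentrates have energy near $A$. We join the two families below level $C$, and show that a barrier above $B$ lies between them. The barrier comes from the logarithmic interaction that also drives [CMP].

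Parts (a) and (c) use a mountain pass, localized in the spirit of [GP]. Part (b) uses a five-parameter min-max with a Morse index bound of the type found in [LS, FG]. Varying the weights of bubbles to lower the energy is an idea from [BC].

## 2. Setting

From now on, integrals are over $\mathbb S^4$ with its probability measure $\sigma$, and $|\cdot|_p$ is the $L^p$ norm. Set
$$L=1-\tfrac12\Delta,\qquad \|u\|^2=\int\left(\tfrac12|\nabla u|^2+u^2\right).$$
Let $H$ be the space of even functions in $H^1(\mathbb S^4)$, that is, functions on $M=\mathbb{RP}^4$. Let $\mathbf H=H\times H$. The letters $\kappa,K$ denote positive constants that may change from line to line.

Dividing by $2\sqrt2/(1+|x|^2)$ and projecting stereographically turns the Kelvin-invariant problem into
$$Lu=\mu_1u^3-\beta uv^2,\qquad Lv=\mu_2v^3-\beta u^2v,\qquad (u,v)\in\mathbf H,$$
with $\mathcal E=\|u\|^2+\|v\|^2$. Define
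$$I(u,v)=\tfrac12(\|u\|^2+\|v\|^2)-\tfrac14\int(\mu_1u_+^4+\mu_2v_+^4-2\beta u^2v^2).$$
Critical points of $I$ are nonnegative, as one sees by testing with the negative parts. By Brezis–Kato regularity and the maximum principle, they are bounded and each component is zero or positive. At a critical point, $\mathcal E=4I$.

For $p\in\mathbb S^4$ and $0<\varepsilon\le1$ put
$$b_{p,\varepsilon}(x)=\frac{4\varepsilon}{4\varepsilon^2+(1-\varepsilon^2)|x-p|^2}.$$
These functions satisfy $Lb=b^3$, $\|b\|=|b|_4=1$, $b\ge\varepsilon$, and $|b|_2^2\le K\varepsilon^2(1+|\log\varepsilon|)$. For small $\varepsilon$, the integral of $b^2$ over a fixed ball about $p$ is at least $\kappa\varepsilon^2|\log\varepsilon|$.

We use the following known facts.

**(F1)** [CGS] The $b_{p,\varepsilon}$ are all the positive solutions of $Lb=b^3$. The only even one is $1$.

**(F2)** [BE] There is $c_0>0$ such that every $z\in H^1(\mathbb S^4)$ can be written as $z=\alpha b_{p,\varepsilon}+r$, with $\alpha\in\mathbb R$ and
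$$c_0\|r\|^2\le\|z\|^2-|z|_4^2.$$

**(F3)** [L] If $u_n\rightharpoonup0$ in $H^1(\mathbb S^4)$, then along a subsequence $u_n^4\sigma\rightharpoonup\sum\theta_j\delta_{x_j}$ and $\liminf\|u_n\|^2\ge\sum\theta_j^{1/2}$.

For even $u_n$ the atoms come in antipodal pairs, so
$$\|u_n\|^2\ge\sqrt2\,|u_n|_4^2-o(1).$$
If equality holds in the limit and the limit is nonzero, there is exactly one pair of atoms.

**(F4)** [St; DHR, Chapter 3] Suppose $y_n\rightharpoonup0$ in $H$ and $Ly_n-(y_n)_+^3\to0$ in $H^*$. Then along a subsequence $y_n=\sum_{j=1}^k\omega_{j,n}+o(1)$ in $H$, with $k\ge0$, where
$$0\le\omega_{j,n}\rightharpoonup0,\qquad \|\omega_{j,n}\|^2\to2,\qquad |\omega_{j,n}|_4^4\to2 .$$
For $i\ne j$, both $\langle\omega_{i,n},\omega_{j,n}\rangle$ and $|\omega_{i,n}\omega_{j,n}|_2$ tend to $0$. The value $2$ appears because a bubble on $M$ lifts to two bubbles on $\mathbb S^4$.

### The reduced functional

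When $u_+,v_+\neq0$, write
$$\hat u=u/|u_+|_4,\qquad Q(u)=\|\hat u\|^2\ge1,\qquad R(u)=\int\beta\hat u^2,\qquad \rho=\int\beta\hat u^2\hat v^2 .$$
We call $u$ *normalized* if $u=\hat u$. If $a_1a_2\rho^2<1$, maximizing a concave quadratic polynomial in $(s^2,t^2)$ gives
$$J(u,v):=\max_{s,t>0}4I(s\hat u,t\hat v)=\frac{a_1Q(u)^2+a_2Q(v)^2+2a_1a_2\rho\,Q(u)Q(v)}{1-a_1a_2\rho^2}.\tag{2}$$
The maximizer satisfies $a_1\le s^2\le J$ and $a_2\le t^2\le J$. Set $J=+\infty$ at all other points of $\mathbf H$.

The right side of (2) increases with $Q(u)$, $Q(v)$ and $\rho$, so $J(|u|,|v|)\le J(u,v)$. Consequently $m(\beta)=\inf J$, and $m$ is nondecreasing in $\beta$. At a positive solution, $J=\mathcal E$.

Let $\Theta$ be smooth and nondecreasing, with $\Theta(s)=s$ for $s\le C$ and $\Theta$ constant on $[C+1,\infty]$. Put
$$\Phi=\Theta\big(J+\log^2|u_+|_4+\log^2|v_+|_4\big),$$
with the constant value where $J=\infty$.

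Where the argument of $\Theta$ is at most $C+2$, the norms $\|u\|,\|v\|$ are bounded, and $|u_+|_4$, $|v_+|_4$ and $1-a_1a_2\rho^2$ are bounded away from zero. Hence $\Phi\in C^2(\mathbf H)$, and $\Phi,\Phi',\Phi''$ are globally Lipschitz. In particular, for some $s_0>0$,
$$\Phi(z-s\nabla\Phi(z))\le\Phi(z)-\tfrac s2\|\nabla\Phi(z)\|^2\qquad(0\le s\le s_0).\tag{3}$$

**Lemma 1.** For $v\in H$ with $v_+\neq0$, we have $\|\hat v-1\|^2\le K(Q(v)-1)$, with $K$ absolute.

*Proof.* Since $\|\hat v-1\|^2\le4Q(v)$, we may assume that $Q(v)-1$ is small. By (F2), write $\hat v=\alpha b_{p,\varepsilon}+r$ with $c_0\|r\|^2\le Q(v)-1$. Evenness gives
$$|\alpha|\,\|b_{p,\varepsilon}-b_{-p,\varepsilon}\|\le2\|r\|.$$
Both $\|b_{p,\varepsilon}-b_{-p,\varepsilon}\|$ and $\|b_{p,\varepsilon}-1\|$ are comparable to $1-\varepsilon$. Indeed, they vanish only at $\varepsilon=1$, do so to first order, and tend to $\sqrt2$ as $\varepsilon\to0$. So $\|\hat v-\alpha\|\le K\|r\|$. Finally $|1-\alpha_+|\le|\hat v-\alpha|_4$, which gives $|1-\alpha|\le K\|r\|$. ∎

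## 3. Palais–Smale sequences below level $C$

**Lemma 2.** Let $(u_n,v_n)$ be a Palais–Smale (PS) sequence for $\Phi$ at a level $c<C$. Then $|(u_n)_+|_4\to1$ and $|(v_n)_+|_4\to1$.

Let $(U_n,V_n)$ be the maximizing pair in (2). Along a subsequence it converges weakly to a critical point $(U,V)$ of $I$. Either $c=B$, or $U>0$ and
$$U_n\to U,\qquad V_n=V+\sqrt{a_2}\sum_{j=1}^k\omega_{j,n}+o(1),\qquad c=\mathcal E(U,V)+2ka_2.\tag{4}$$
If $V=0$ in (4), then $U=\sqrt{a_1}$ and $k\ge1$.

*Proof.* By homogeneity of $J$, we have $\Phi'(u_n,v_n)(u_n,0)=2\log|(u_n)_+|_4$, and similarly for $v_n$. This gives the first claim and $J'(u_n,v_n)\to0$. Differentiating (2) shows that $(U_n,V_n)$ is a bounded PS sequence for $I$, with $\|U_n\|^2+\|V_n\|^2\to c$. Its weak limit is a critical point.

Put $r_n=U_n-U$. Since $U$ is bounded and $r_n\to0$ in $L^p$ for $p<4$,
$$(U_n)_+^3-U^3-(r_n)_+^3\to0\quad\text{in }L^{4/3},\qquad \int\beta V_n^2Ur_n\to0 .\tag{5}$$
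Test the first equation with $r_n$. Using $\beta\ge0$ and (F3), we get
$$\|r_n\|^2\le\mu_1|r_n|_4^4+o(1)\le\tfrac{\mu_1}2\|r_n\|^4+o(1).$$
Along a subsequence, therefore,
$$r_n\to0\qquad\text{or}\qquad\lim\|r_n\|^2\ge2a_1.\tag{6}$$
Also $\|U_n\|^2\ge a_1$, and $\|U\|^2\ge a_1$ if $U\ne0$. The same statements hold for $V_n$ with $a_2$. Since $c<C$, at least one component converges strongly.

Suppose $U_n\to U$. Then $U>0$ and $\beta U_n^2V_n\to\beta U^2V$ in $L^{4/3}$. By the analogue of (5), fact (F4) applies to $\sqrt{\mu_2}(V_n-V)$ and gives (4). The last assertion follows from (F1).

Otherwise, (4) holds with the components exchanged and with $k\ge1$. Since $3a_1+a_2\ge C$, this forces $U=0$, $k=1$ and $V=\sqrt{a_2}$. Hence $c=B$. ∎

We record two consequences.

**(C1)** *If $m(\beta)<A$, it is attained by a positive solution* (as in [SS]).

By (3), a minimizing sequence for $\Phi$ is a PS sequence. In (4), $V=0$ would give $c\ge A$. So $V>0$, and $m\le\mathcal E(U,V)\le m$.

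**(C2)** *If $Q(U)<\sqrt2$, then $U$ can be joined within $\{Q\le Q(U)\}$ to functions with $Q$ arbitrarily close to $1$.*

The negative gradient flow of $Q$ preserves $\|u\|$ and does not decrease $|u_+|_4$, so it exists for all time. Its trajectory contains a sequence $u_n$ with $Q'(u_n)\to0$. The functions $y_n=Q(u_n)^{1/2}\hat u_n$ satisfy $Ly_n-(y_n)_+^3\to0$ and $\|y_n\|^2=Q(u_n)^2\le Q(U)^2<2$. The argument for (6), together with (F1), gives $y_n\to1$.

## 4. Paths below level $C$

For $p\in M$, let $w_{p,\varepsilon}$ be the normalization of $b_{p,\varepsilon}+b_{-p,\varepsilon}$. Thus $w_{p,1}=1$.

For $p\perp q$, let $\gamma^\varepsilon_{p,q}:[0,1]\to\mathbf H$ be the path $(w_{p,s},w_{q,t})$, where $(s,t)$ runs along the segments
$$(\varepsilon,1)\to(\varepsilon,\varepsilon)\to(1,\varepsilon).$$

**Lemma 3.** For small $\varepsilon$, all these paths lie in $\{\Phi<C\}$. Moreover, uniformly in $p,q$ as $\varepsilon\to0$,
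$$|w_{p,\varepsilon}|_2\to0,\qquad \Phi(w_{p,\varepsilon},1)\le B+o(1),\qquad\Phi(1,w_{q,\varepsilon})\le A+o(1).$$
In particular $m(\beta)\le A$.

*Proof.* Let $b_\pm=b_{\pm p,s}$ and $\iota=\langle b_+,b_-\rangle=\int b_+^3b_-$. Then
$$1\ge\iota\ge s\int b_+^3=s\int b_+\ge s^2.$$
By Cauchy–Schwarz, $\int b_+^2b_-^2\ge\iota^2$. Therefore, for all $0<s\le1$,
$$Q(w_{p,s})^2\le\frac{(2+2\iota)^2}{2+8\iota+6\iota^2}=2-\frac{4\iota}{1+3\iota}\le2-s^2 .$$
The statements about the endpoints follow from this, the $L^2$ bound on the bubbles, and (2).

Every point is at distance at least $\pi/4$ from $\{\pm p\}$ or from $\{\pm q\}$. Hence
$$w_{p,s}^2w_{q,t}^2\le K(s^2w_{q,t}^2+t^2w_{p,s}^2).$$
On the path, $\min(s,t)=\varepsilon$. With $d=\max(s,t)$ we get $\rho\le Kd^2\varepsilon^2|\log\varepsilon|$. By (2),
$$J\le C-a_2d^2+Kd^2\varepsilon^2|\log\varepsilon|<C$$
for small $\varepsilon$. ∎

## 5. The barrier at level $B$

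**Lemma 4.** Let $u_n,v_n$ be normalized, with $|u_n|_2\to0$ and $\limsup J(u_n,v_n)\le B$. Then $Q(u_n)\to\sqrt2$ and $v_n\to1$. Along a subsequence,
$$u_n^4\sigma\rightharpoonup\tfrac12(\delta_q+\delta_{-q})$$
for some $q$. If $\beta(q)>0$, then for some $\kappa>0$ and all large $n$ in this subsequence,
$$J(u_n,v_n)\ge B+\kappa|u_n|_2^2.$$

*Proof.* The convergence statements follow from (2), (F3) and Lemma 1. Assume $\beta(q)>0$, and drop the index $n$.

*Localization.* Let $\vartheta$ be the distance from $q$. Let $\phi$ increase linearly from $0$ to $\pi/2$ as $\log\tan(\vartheta/2)$ goes from $-T$ to $T$. Extend it by these two constants outside the corresponding band $N$. Then $\phi(-x)=\pi/2-\phi(x)$ and $\int|\nabla\phi|^4=O(T^{-3})$. Fix $T$ so that $|\nabla\phi|_4^2\le c_0/5$.

Put $z=u\cos\phi$, so that $u(x)^2=z(x)^2+z(-x)^2$. Then
$$2\|z\|^2=\|u\|^2+\tfrac12\int|\nabla\phi|^2u^2,\qquad 2|z|_4^4\ge1-\int_Nu^4 .$$
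Write $z=\alpha b_{p,\varepsilon}+r$ as in (F2). We obtain
$$2c_0\|r\|^2\le Q(u)-\sqrt2+\tfrac12\int|\nabla\phi|^2u^2+\sqrt2\int_Nu^4 .\tag{7}$$
The right side tends to $0$, and $z^4\sigma\rightharpoonup\frac12\delta_q$. So $\alpha^4\to\frac12$, $\varepsilon\to0$ and $p\to q$.

It follows that $|u|_{L^4(N)}\le K\varepsilon+2\|r\|$. By Hölder's inequality, the last two terms of (7) sum to at most
$$(c_0/10+o(1))\,|u|^2_{L^4(N)}\le c_0\|r\|^2+K\varepsilon^2.$$
Thus
$$Q(u)-\sqrt2\ge c_0\|r\|^2-K\varepsilon^2 .$$
Put $D=\|r\|^2+\|v-1\|^2+\rho$. By (2), Lemma 1 and the inequality $Q^2-2\ge2\sqrt2(Q-\sqrt2)$,
$$J(u,v)-B\ge\kappa D-K\varepsilon^2.\tag{8}$$

*The logarithmic term.* Let $O$ be a ball about $q$ on which $\beta\ge\beta(q)/2$. Then
$$\kappa\varepsilon|\log\varepsilon|^{1/2}\le|u|_{L^2(O)}+\|r\|\le|uv|_{L^2(O)}+|u|_4|v-1|_4+\|r\|\le K\sqrt D .$$
Hence $\varepsilon^2=o(D)$, and
$$|u|_2^2=2|z|_2^2\le K(\varepsilon^2|\log\varepsilon|+\|r\|^2)\le KD.$$
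Now (8) gives the claim. ∎

When the largest eigenvalue of the matrix $\int\hat u^4\,x\otimes x$ is simple, let $\xi(u)\in M$ be its eigenline. The map $\xi$ is continuous. By symmetry, $\xi(w_{p,\varepsilon})=p$ for small $\varepsilon$. In Lemma 4, $\xi(u_n)$ is defined for large $n$ and tends to $q$.

**Lemma 5.**

**(i)** Let $\beta(q_0)>0$. There is $\delta\in(0,\frac12)$ with the following property. If $|\hat u|_2\le2\delta$ and $J(u,v)\le B+\delta$, then $\xi(u)$ is defined. If also $\xi(u)=q_0$, then $J(u,v)\ge B+\delta|\hat u|_2^2$.

**(ii)** Suppose that $\beta>0$ everywhere, or that $m(\theta\nu\beta)=A$ for some $\theta\in(0,1)$. Then there is $\delta\in(0,\frac12)$ such that
$$J(u,v)\ge B+\delta R(u)\qquad\text{whenever }|\hat u|_2\le2\delta .\tag{W}$$

*Proof.* For (i), counterexamples with $\delta=1/n$ would contradict Lemma 4.

For (ii), take normalized counterexamples $(u_n,v_n)$ with $\delta=1/n$, and let $q$ be given by Lemma 4. Write $Q_n=Q(u_n)$ and $R_n=R(u_n)\le K|u_n|_2^2$. If $\beta(q)>0$, Lemma 4 gives a contradiction.

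So $\beta(q)=0$, and the second hypothesis holds. Apply (2), with coupling $\theta\nu\beta$, to the pair $(1,u_n)$. Its value is at least $A$, which gives
$$Q_n^2\ge2-2a_2(\theta+o(1))R_nQ_n .$$
Since $\beta(q)=0$, we have $|\beta u_n^2|_2\to0$. The inequality $\sqrt{R_n}\le\sqrt{\rho_n}+|\beta u_n^2|_2^{1/2}|v_n-1|_4$ then yields
$$\rho_n\ge(1-o(1))R_n-o(1)\|v_n-1\|^2 .$$
By (2) and Lemma 1,
$$
\begin{aligned}
J(u_n,v_n)&\ge a_1Q_n^2+a_2+\kappa\|v_n-1\|^2+2a_1a_2\rho_nQ_n\\
&\ge B+2a_1a_2(1-\theta-o(1))R_nQ_n .
\end{aligned}
$$
This is again a contradiction. ∎

## 6. The mountain pass: proof of Theorem 1(a) and (c)

**Proposition 6.** If $\beta\not\equiv0$ and (W) holds, there is a positive solution with $B<\mathcal E<C$.

*Proof.* **Step 1: the number $B_1:=\inf\{J:|\hat u|_2=\delta\}$ exceeds $B$.**

Otherwise there are normalized pairs $z_n=(u_n,v_n)$ with $|u_n|_2=\delta$ and $\Phi(z_n)\to B$. By (W), $R(u_n)\to0$, and $\Phi\ge B$ on balls of fixed radius about the $z_n$. Applying (3) with a small fixed $s$ shows that $(z_n)$ is a PS sequence.

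A weak limit of $u_n$ has $L^2$ norm $\delta$. By Lemma 2 it is a multiple of a component of a critical point, so it is positive. This contradicts $R(u_n)\to0$.

**Step 2: a localized PS sequence.**

Fix $B'$ with $B<B'<\min(B_1,C)$, and set
$$\mathcal T=\{\Phi<B',\ |\hat u|_2>\delta\}.$$
By Lemma 3, for small $\varepsilon$ the point $z_0=(w_{p,\varepsilon},1)$ satisfies $\Phi(z_0)<B'$ and $|w_{p,\varepsilon}|_2<\delta$, and $\gamma^\varepsilon_{p,q}$ joins $z_0$ to $\mathcal T$. Let $c$ be the infimum of $\max\Phi$ over all paths from $z_0$ to $\mathcal T$. Then $B_1\le c<C$.

Let $\mathcal C$ be the component of the open set $\{\Phi<c\}$ that contains $z_0$. It does not meet $\mathcal T$, and $\Phi=c$ on $\partial\mathcal C$.

Take a path from $z_0$ to $\mathcal T$ with $\max\Phi<c+1/n$, and apply the map $z\mapsto z-s_0\nabla\Phi(z)$ to it. By (3), the new path starts in $\mathcal C$ and ends outside $\mathcal C$. So some point $z$ of the old path is sent to $\partial\mathcal C$, and (3) gives $\|\nabla\Phi(z)\|^2\le2/(ns_0)$. Since $\nabla\Phi$ is Lipschitz, we obtain a PS sequence $z_n\in\mathcal C$ at level $c$.

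As $c>B$, the decomposition (4) holds. If $V>0$ and $\mathcal E(U,V)>B$, we are done. Assume otherwise.

We will join $(U_n,V_n)$, within $\{J<c\}$, to a point with $J<B'$ and $|\hat u|_2>\delta$. Rescaling joins $z_n$ to its normalization without increasing $\Phi$. Normalizing our path will therefore show that $\mathcal C$ meets $\mathcal T$, a contradiction.

**Step 3: varying the weights.**

Since $c>B\ge A$, we have $k\ge1$ if $V>0$, and $k\ge2$ if $V=0$. Thus $V_n=\sum_{j=1}^ly_{j,n}$ with $l\ge2$. The pieces $y_{j,n}$ are the bubbles in (4), together with $V$ if $V\neq0$. The $o(1)$ term is absorbed into one piece.

On the simplex $\Delta=\{\tau\in[0,\infty)^l:\sum\tau_j=l\}$, with barycenter $\mathbf 1$, define
$$f_n(\tau)=J\Big(U_n,\sum\tau_jy_{j,n}\Big).$$
Note that $f_n(\mathbf 1)\le\Phi(z_n)<c$.

By (F4),
$$4I\Big(sU_n,\sum\tau_jy_{j,n}\Big)\to P(s^2,\tau_1^2,\dots,\tau_l^2).$$
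Here $P$ is the sum of one term $2a_2(2\tau_j^2-\tau_j^4)$ for each bubble and the term $4I(sU,\tau_iV)$, where $i$ indexes the piece $V$. The latter term is $4I(sU,0)$ if $V=0$.

The quadratic polynomial $P$ is strictly concave. Indeed, when $V\ne0$ the equations show that $\mu_1|U|_4^4$ and $\mu_2|V|_4^4$ both exceed $\int\beta U^2V^2$. Its maximum is $c$, attained at $(1,\dots,1)$.

By (2), the $f_n$ are bounded in $C^{2,1}(\Delta)$ for large $n$. They converge pointwise, hence in $C^2(\Delta)$, to
$$f(\tau)=\max_{s,t>0}P(s^2,t^2\tau_1^2,\dots,t^2\tau_l^2).$$
For $\tau\in\Delta$ and $t>0$,
$$\sum_j(t^2\tau_j^2-1)^2\ge|t\tau-\mathbf 1|^2\ge|\tau-\mathbf 1|^2/l.$$
Hence $f(\mathbf 1)=c$ and $f(\tau)\le c-\kappa|\tau-\mathbf 1|^2$. So for large $n$, $f_n$ is concave on a fixed ball about $\mathbf 1$ in $\Delta$, and $f_n<c$ outside that ball.

The vectors from $\mathbf 1$ to the vertices sum to zero. Along one of them, the derivative of $f_n$ at $\mathbf 1$ is nonpositive, and so $f_n<c$ on that entire segment. Thus $(U_n,V_n)$ is joined within $\{J<c\}$ to $(U_n,y_{j,n})$ for some $j$. Passing to a subsequence, we may fix $j$.

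**Step 4: reaching $\mathcal T$.**

Suppose the piece $y_{j,n}$ is $V+o(1)$. Then $J(U_n,y_{j,n})\to\mathcal E(U,V)\le B$. Since $R(U)>0$, (W) forces $|\hat U|_2>2\delta$. So we have reached a point of the required kind.

Suppose instead that the piece is a bubble. Then
$$J(u,y_{j,n})\to a_1Q(u)^2+2a_2$$
uniformly on compact subsets of $\{u_+\ne0\}$. At $u=U$ the limit is the value of $f$ at a vertex, which is less than $c$.

Moreover $Q(U)<\sqrt2$. If $V=0$, then $Q(U)=1$. If $V>0$, then $a_1Q(U)^2+a_2<J(U,V)\le B$.

Move $U_n$ to $U$ along a segment, and then follow the path of (C2), keeping $y_{j,n}$ fixed. For large $n$ this stays in $\{J<c\}$. At its end, $J$ is as close to $A<B'$ as we wish, and $|\hat u|_2>\frac12$ by Lemma 1. This gives the contradiction. ∎

Theorem 1(a) follows from Lemma 5(ii) and Proposition 6.

For (c), the test pair $(1,1)$ shows that $\lambda_*>0$. If $\lambda<\lambda_*$, use (C1). If $\lambda>\lambda_*/\nu$, choose $\theta<1$ with $\theta\nu\lambda>\lambda_*$. Then $m(\theta\nu\lambda\beta)=A$, so Lemma 5(ii) and Proposition 6 apply to $\lambda\beta$. ∎

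## 7. A five-parameter min-max: proof of Theorem 1(b)

If $\beta\equiv0$, take $(\sqrt{a_1},\sqrt{a_2})$. Otherwise fix $q_0$ with $\beta(q_0)>0$. Take $\delta$ from Lemma 5(i), and let $\eta=\min(\delta^3,C-B)$.

Fix a projective line $\ell\subset M$, and put
$$W=\{(p,q)\in M\times\ell:p\perp q\},\qquad X=W\times[0,1].$$
The space $W$ is an $\mathbb{RP}^3$-bundle over $\ell$, so it is a closed $4$-manifold. The projection $(p,q)\mapsto p$ is a diffeomorphism over $M\setminus\ell^\perp$. It therefore has degree $1$ modulo $2$.

Define $h_0(p,q,s)=\gamma^\varepsilon_{p,q}(s)$. By Lemma 3, we can fix $\varepsilon$ so small that
$$\Phi\circ h_0<C\ \text{ on }X,\qquad \Phi\circ h_0<B+\eta\ \text{ on }\partial X,\qquad |w_{p,\varepsilon}|_2<\delta.$$
Let $\Gamma$ be the set of continuous maps $X\to\mathbf H$ equal to $h_0$ on $\partial X$. Put
$$c=\inf_{h\in\Gamma}\max_X\Phi\circ h<C .$$

**Lemma 7.** $c\ge B+\eta$.

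*Proof.* Suppose $h=(u,v)\in\Gamma$ satisfies $\Phi\circ h<B+\eta$. The function $f=|\hat u|_2$ is continuous on $X$. It is less than $\delta$ on $W\times\{0\}$ and equals $1$ on $W\times\{1\}$.

Choose a smooth $g:X\to[0,1]$ equal to $0$ on $\{f\le\delta\}$ and to $1$ on $\{f\ge2\delta\}$. Let $t\in(0,1)$ be a regular value. Then $\{g\le t\}$ is a cobordism from $W\times\{0\}$ to
$$W'=\{g=t\}\subset\{\delta<f<2\delta\}.$$
By Lemma 5(i), $\xi\circ u$ is defined on this cobordism. It has odd degree on $W\times\{0\}$, hence also on $W'$. So it takes the value $q_0$ at some point of $W'$. There $\Phi\ge J\ge B+\delta^3$, a contradiction. ∎

Let $\mathcal U$ be the open set of $z\in\mathbf H$ at which $\Phi''(z)+a_2\,\mathrm{Id}$ is negative definite on some six-dimensional subspace. The next lemma is a version of the index bound of [FG]. We prove it because our parameter space is not a subset of $\mathbb R^5$.

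**Lemma 8.** There is a PS sequence at level $c$ that lies outside $\mathcal U$.

*Proof.* Let $r>0$ be small and put $\zeta=a_2r^2/8$. Choose $h\in\Gamma$ with $\Phi\circ h<c+\zeta$. The compact set
$$X_0=\{x:\Phi(h(x))\ge c-\zeta,\ \operatorname{dist}(h(x),\mathbf H\setminus\mathcal U)\ge r\}$$
misses $\partial X$, by Lemma 7. Choose a continuous $\psi:X\to[0,1]$ equal to $1$ on $X_0$, with compact support $X_1\subset h^{-1}(\mathcal U)\setminus\partial X$.

For $x\in X_1$, let $\Pi(x)\ge0$ be the negative part of the self-adjoint operator $\Phi''(h(x))+a_2\,\mathrm{Id}$. It is norm-continuous in $x$.

*Claim: there is a continuous $g:X_1\to\mathbf H$ with $\|g-\nabla\Phi\circ h\|\le\zeta$ and $\Pi g\ne0$ everywhere.*

By the definition of $\mathcal U$, we can cover $X_1$ by finitely many compact subsets $N_j$ with the following property. For some six-dimensional subspace $E_j$, with orthogonal projection $\pi_j$, the operator $T_j(x)=\pi_j\Pi(x)|_{E_j}$ is invertible for all $x\in N_j$.

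Given a continuous $g$, extend $T_j^{-1}\pi_j\Pi g:N_j\to E_j$ continuously to $X$. Since $\dim X=5$, smoothing and Sard's theorem give an arbitrarily small continuous $y:X\to E_j$ whose addition makes this extension nowhere zero. Then $\pi_j\Pi(g+y)\ne0$ on $N_j$.

Start with $g=\nabla\Phi\circ h$ and treat the $N_j$ in turn. Each perturbation can be taken small enough to preserve the earlier conditions. This proves the claim.

Put $e=-\Pi g/\|\Pi g\|$. On $X_1$,
$$\Phi'(h)e\le\zeta,\qquad\Phi''(h)(e,e)\le-a_2 .$$
The map $\tilde h=h+r\psi e$ belongs to $\Gamma$. Since $\Phi''$ is Lipschitz, for small $r$ we have
$$\Phi\circ\tilde h\le\Phi\circ h+\zeta-\tfrac14a_2r^2\psi^2<c+2\zeta .$$
In particular $\Phi\circ\tilde h<c$ on $X_0$, and also wherever $\Phi\circ h<c-\zeta$. So every point of $\tilde h(X)$ with $\Phi\ge c$ lies within $2r$ of $\mathbf H\setminus\mathcal U$.

Let $\psi_1:X\to[0,1]$ be continuous, zero on $\partial X$, and equal to $1$ where $\Phi\circ\tilde h\ge c$. The map $\tilde h-s_0\psi_1\nabla\Phi(\tilde h)$ belongs to $\Gamma$, so $\Phi$ is at least $c$ somewhere on its image. By (3), some $z\in\tilde h(X)$ satisfies
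$$c\le\Phi(z)<c+2\zeta,\qquad\|\nabla\Phi(z)\|^2\le4\zeta/s_0.$$
Move $z$ by at most $2r$ into $\mathbf H\setminus\mathcal U$, and let $r\to0$. ∎

Apply Lemma 2 to the sequence $(u_n,v_n)$ of Lemma 8. Since $c>B$, (4) holds. If $V>0$, then $(U,V)$ is a positive solution with $\mathcal E\le c<C$.

Suppose $V=0$. Then $c=a_1+2ka_2$, and the inequalities $B<c<C$ become
$$2k-2<\mu_2/\mu_1<2k-1 .\tag{9}$$
In particular $k\ge2$. We have $u_n\to1$ and $v_n=\sum_j y_{j,n}+o(1)$, where $y_{j,n}=(2k)^{-1/4}\omega_{j,n}$.

Near $s=0$ in $\mathbb R^k$, the functions $\Phi(u_n,v_n+\sum s_jy_{j,n})$ are bounded in $C^{2,1}$. They therefore converge in $C^2$ to their pointwise limit
$$a_1+2a_2\frac{\big(\sum(1+s_j)^2\big)^2}{\sum(1+s_j)^4}+\frac1{16}\log^2\Big(\frac1k\sum(1+s_j)^4\Big).$$
On the hyperplane $\sum s_j=0$, this equals $c-8a_2|s|^2+O(|s|^3)$. Also
$$\Big\|\sum s_jy_{j,n}\Big\|^2\to\sqrt{2/k}\,|s|^2.$$
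So for large $n$, $\Phi''(u_n,v_n)+a_2\,\mathrm{Id}$ is negative definite on a subspace of dimension $k-1$. Since $(u_n,v_n)\notin\mathcal U$, we get $k\le6$. Then (9) says that $\mu_2/\mu_1\in\Sigma$, which is excluded.

Finally, let $\mu_1=\mu_2$. We have shown that $V>0$. If $k\ge1$ in (4), then $c\ge a_1+3a_2=C$, which is false. So $k=0$ and $\mathcal E(U,V)=c\in(B,C)$. ∎

## 8. Proof of Theorem 2

**(i)** Let $d=(1+\sqrt{2+2\nu})^{-1}$, so that $(1+d)^2+2\nu d^2=2$. Let $w>0$ be the first eigenfunction, with $|w|_4=1$. It is even. Put $y=a_1\int\beta w^2$. Then
$$Q(w)+y=(1+\Lambda)|w|_2^2\le1+d,$$
and in particular $y\le d$. By (2), the inequality $J(1,w)\le A$ is equivalent to
$$(Q(w)+y)^2+2\nu y^2\le2,$$
so it holds.

If $m(\beta)<A$, apply (C1). Otherwise $(1,w)$ minimizes $J$, and its rescaling in (2) is a positive solution attaining $m(\beta)$.

**(ii)** We use a partition argument of the kind in [HV]. For even $v$, the function $x_iv$ consists of two halves with disjoint supports and equal norms. Hence $\|x_iv\|^2\ge\sqrt2|x_iv|_4^2$. Summing over $i=1,\dots,5$ gives
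$$\|v\|^2+2|v|_2^2\ge\sqrt2\sum_i|x_i^2v^2|_2\ge\sqrt2|v|_4^2 .$$

Let $u,v\ge0$ be normalized. Then $Q(v)^2\ge2-4\sqrt2|v|_2^2$ and $|v|_2\le|uv|_2+|u-1|_4$. By Lemma 1, with an absolute constant $K$,
$$Q(v)^2\ge2-K|uv|_2^2-K(Q(u)^2-1).$$
Now (2) gives
$$J(u,v)-A\ge(a_1-Ka_2)(Q(u)^2-1)+a_2(2a_1\min\beta-K)|uv|_2^2 .$$
If $K_0>K$, both coefficients are positive. The two terms cannot vanish together, since $Q(u)=1$ forces $u=1$. Hence $J>A$ everywhere. By Lemma 3, $m(\beta)=A$, and it is not attained. ∎
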